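\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\vol}{vol}
\title{Additivity of Newton--Okounkov Bodies on Weighted Blow-Ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Wilms showed that Newton--Okounkov bodies are additive on two-dimensional cones of ample classes for suitable flags, and that flags on the variety itself cannot do better in general. We show that flags on blow-ups can. On every projective threefold, the cone spanned by two ample line bundles is a face of three-dimensional cones of additivity, in every direction and for a single flag. In every dimension, we find a flag for which the bodies on the cone spanned by two ample line bundles are the Minkowski combinations of two explicit rational simplices.
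\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be an irreducible projective variety of dimension $d$ over an algebraically closed field of arbitrary characteristic. Following Okounkov, Lazarsfeld--Musta\c{t}\u{a} \cite{LM09} and Kaveh--Khovanskii \cite{KK12} attach to a big class $N\in N^1(X)_{\mathbb R}$ a convex body $\Delta(N)\subseteq\mathbb R^d$. The construction uses an admissible flag on $X$ or on a birational model of $X$. Multiplying sections gives
\begin{equation}\label{inclusion}
\Delta(N_1)+\Delta(N_2)\subseteq\Delta(N_1+N_2),
\end{equation}
and we call $\Delta$ \emph{additive} on a convex cone if equality holds for all $N_1,N_2$ in it. On such a cone of ample classes, all intersection numbers are mixed volumes, up to the factor $d!$.

Wilms \cite{Wil22} proved that for any two ample $\mathbb Q$-line bundles $L$ and $M$ there is a flag on $X$ for which $\Delta$ is additive on the cone $\langle L,M\rangle$ that they span. He also found an obstruction to additivity on larger cones. The obstruction concerns flags on $X$ itself, and in this note we get past it with the following valuations.

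\begin{Def}
Let $x_1,\dots,x_d$ be a regular system of parameters at a regular closed point $p\in X$, and let $w\in\mathbb Q_{>0}^d$. Order the exponents $u\in\mathbb Z^d$ by their weight $w\cdot u$, and lexicographically in case of equal weight. The associated \emph{weighted valuation} $\nu$ sends a non-zero $f\in\mathcal O_{X,p}$ to the smallest exponent in its power series expansion. We write $\Delta_\nu$ for the corresponding Newton--Okounkov bodies.
\end{Def}

Up to $\mathrm{GL}_d(\mathbb Z)$, these are the bodies of an admissible flag on a blow-up of $X$. Our first result adds a dimension to the cone of Wilms on every threefold.

\begin{Thm}\label{thm_three}
Let $X$ be any irreducible projective threefold, and let $L$ and $M$ be numerically independent ample $\mathbb Q$-line bundles on $X$. There are a weighted valuation $\nu$ and a neighbourhood $\Omega$ of $L+M$ in $N^1(X)_{\mathbb R}$ such that
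$$\Delta_\nu(aL+bM+cN)=a\Delta_\nu(L)+b\Delta_\nu(M)+c\Delta_\nu(N)$$
for all $N\in\Omega$ and all real $a,b,c\ge0$.
\end{Thm}

The valuation does not depend on $N$, and nothing is assumed about the singularities or the pseudo-effective cone of $X$.

Our second result holds in all dimensions. The theorem of Wilms does not determine the body of $M$, which depends on the variation of the base loci of $M-tL$ up to the boundary of the pseudo-effective cone. With a weighted valuation we can prescribe all bodies on $\langle L,M\rangle$. Let $\Sigma(a_1,\dots,a_d)$ be the simplex with vertices $0,a_1e_1,\dots,a_de_d$.

\begin{Thm}\label{thm_simplices}
Let $X$ be any irreducible projective variety of dimension $d$, and let $L$ and $M$ be numerically independent ample $\mathbb Q$-line bundles on $X$. Put
$$\lambda_i=\frac{L^i\cdot M^{d-i}}{L^{i-1}\cdot M^{d-i+1}},\qquad 1\le i\le d.$$
There is a weighted valuation $\nu$ with $w_1\cdots w_d=1/M^d$ such that
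$$\Delta_\nu(aL+bM)=a\,\Sigma\Bigl(\frac{\lambda_1}{w_1},\dots,\frac{\lambda_d}{w_d}\Bigr)+b\,\Sigma\Bigl(\frac1{w_1},\dots,\frac1{w_d}\Bigr)$$
for all real $a,b\ge0$. In particular, the global Newton--Okounkov body is rational polyhedral over $\langle L,M\rangle$.
\end{Thm}

For Theorem \ref{thm_three} we construct a weighted blow-up, with exceptional divisor $E$, on which the base loci of $D-tE$ for $D\in\langle L,M\rangle$ are governed by three curves and two surfaces. We write down a Zariski decomposition of these classes on one fixed model. A perturbation of $D$ alters it in an unknown way only over the two surfaces, and we show that this alteration is homogeneous. Theorem \ref{thm_simplices} is proved independently, by an induction on $d$ that produces the parameters $x_i$ explicitly.

Additivity on larger cones has been established for special varieties: surfaces with rational polyhedral pseudo-effective cone \cite{LS14}, toric varieties \cite{PSU15}, and external tensor products on products of curves \cite{Lu26}. Sawin and Schmitz \cite{SS16} obtain it on chambers whenever the global body is rational polyhedral. On general varieties, Wilms \cite{Wil25} expressed any single intersection number of ample line bundles as a mixed volume of their bodies. For one ample line bundle, a flag giving a rational simplex was found by Sepp\"anen \cite{Sep10} and Anderson--K\"uronya--Lozovanu \cite{AKL14}. Pairs of simplices as in Theorem \ref{thm_simplices} were used by Shephard \cite{She60} to realize log-concave sequences as mixed volumes. The case $a=0$ of that theorem says that a weighted Seshadri constant attains its volume bound; see \cite[Appendix C]{Ito26} for results of this kind for one line bundle. The use of valuations adapted to highly tangent curves is familiar from the plane \cite{CFK17}.

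As in \cite{Wil22}, additivity can be expressed through the vector space $\mathcal K_3^{\mathrm{vs}}$ of formal differences of convex bodies in $\mathbb R^3$, to which the mixed volume $V$ extends multilinearly.

\begin{Cor}\label{cor_linear}
Let $X$ be any irreducible projective threefold and $U\subseteq N^1(X)_{\mathbb Q}$ a three-dimensional subspace containing an ample class. There is an injective linear map $\Delta\colon U\to\mathcal K_3^{\mathrm{vs}}$ which agrees with some $\Delta_\nu$ on a non-empty open cone of ample classes and satisfies
$$N_1\cdot N_2\cdot N_3=6\,V(\Delta(N_1),\Delta(N_2),\Delta(N_3))\qquad\text{for all }N_1,N_2,N_3\in U.$$
\end{Cor}

In particular, every threefold of Picard number three has a cone of additivity of full dimension. Neither theorem can be obtained with flags on $X$.

\begin{Pro}\label{pro_limits}
\begin{enumerate}
\item There are a complex abelian threefold $X$ and a subspace $U$ as in Corollary \ref{cor_linear} such that no admissible flag on $X$ gives additivity on a non-empty open cone of ample classes in $U_{\mathbb R}$.
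\item On a simple complex abelian surface, no admissible flag gives rational polygons for two numerically independent ample $\mathbb Q$-line bundles.
\end{enumerate}
\end{Pro}

The strongest statement in this direction would be that every projective variety has a cone of additivity of full dimension for some flag on a birational model. We do not prove this. We also do not know whether Theorem \ref{thm_three} holds for $d\ge4$.

\section{Newton--Okounkov Bodies and Weighted Blow-Ups}\label{sec_prelim}
This section fixes notation and provides a criterion for a point to lie in $\Delta_\nu(N)$. All divisors are $\mathbb Q$-Cartier $\mathbb Q$-divisors, and we omit pull-backs from the notation.

Fix a weighted valuation $\nu$. In a suitable basis of $\mathbb Z^d$ its order is lexicographic and the $x_i$ have non-negative exponents. The monomials of this basis are local coordinates on a birational model of $X$, and $\nu$ is the valuation of their flag. So the results of \cite{LM09} apply. For an ample $\mathbb Q$-line bundle $N$, the body $\Delta_\nu(N)$ is the closure of the set of values $\nu(\Gamma)$ of effective divisors $\Gamma\equiv N$. It is homogeneous in $N$, it extends continuously to real classes, and
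\begin{equation}\label{volume}
\vol\Delta_\nu(N)=N^d/d!.
\end{equation}
We put $\Delta_\nu(0)=\{0\}$. A birational pull-back can only enlarge the body and preserves its volume, so it preserves the body.

Write $v(f)=w\cdot\nu(f)$, and let $\ini(f)$ be the sum of the terms of $f$ of weight $v(f)$. Let $X'\to X$ be the weighted blow-up of $p$. Its exceptional locus is the weighted projective space $\mathbb P(w)$. We let $E$ be the multiple of it for which the exceptional part of $\dv f$ is $v(f)E$. Then $-E$ is relatively ample. The degree of $E$ on the strict transform of a curve $C\subseteq X$ is
$$e(C)=\sum_\beta e_\beta,\qquad e_\beta=\min_i\frac{\ord_\beta x_i}{w_i},$$
where $\beta$ runs through the branches of $C$ at $p$. Thus $N-tE$, with $t\ge0$, is nef if and only if $N\cdot C\ge t\,e(C)$ for all $C$. We always have $\ord_\beta f\ge v(f)e_\beta$. If $\ini(f_i)$ is a scalar multiple of $x_i^{k_i}$ for $1\le i\le d$, then
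\begin{equation}\label{pure}
e_\beta=\min_i\frac{\ord_\beta f_i}{v(f_i)},\qquad \dim\mathcal O_{X,p}/(f_1,\dots,f_d)=k_1\cdots k_d.
\end{equation}

\begin{Lem}\label{lem_lift}
Let $N$ be an ample $\mathbb Q$-line bundle on $X$, and let $G$ be an effective divisor on a normal projective model $X''\to X'$ such that $N-G$ is nef. Let $f$ be a weighted homogeneous Laurent polynomial in the $x_i$, and let $k\ge1$. Suppose that $\frac1k\dv f-G$ does not contain the strict transform $E''$ of $E$ and is effective on the normalization of $E''$. Then $\nu(f)/k\in\Delta_\nu(N)$.
\end{Lem}
\begin{proof}
The restriction $\Gamma$ of $\frac1k\dv f-G$ lies in the class $(N-G)|_{E''}$. Write $N\equiv A+G'$ on $X''$ with $A$ ample and $G'$ effective, and fix an effective $\Gamma'\equiv A|_{E''}$. For rational $\delta>0$ the class $A_\delta=N-G+\delta A$ is ample. The value of $\Gamma+\delta\Gamma'$ under the valuation induced on $E''$ lies in the body of $A_\delta|_{E''}$, by birational invariance. By Serre vanishing, the sections of large multiples of $A_\delta$ extend from $E''$ to $X''$. Adding $G+\delta G'$ to their divisors, we find a point $\nu(f)/k+O(\delta)$ in $\Delta_\nu((1+\delta)N)$. Now let $\delta\to0$.
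\end{proof}

Taking monomials for $f$ and multiples of $E$ for $G$, we get
\begin{equation}\label{seshadri}
N-tE\text{ nef}\quad\Longrightarrow\quad\Sigma(t/w_1,\dots,t/w_d)\subseteq\Delta_\nu(N).
\end{equation}

Finally, let $G_1,G_2$ be effective divisors on a normal variety, and let $k$ be sufficiently divisible. On the normalized blow-up of $\mathcal O(-kG_1)+\mathcal O(-kG_2)$, the coefficientwise minimum $G=\min(G_1,G_2)$ is $\mathbb Q$-Cartier, and $G_1-G$ and $G_2-G$ have disjoint supports. Locally this blow-up is the normalized graph of a map to $\mathbb P^1$, and the two supports are the fibres over $0$ and $\infty$. Both the blow-up and $G$ depend only on the integral closure of the ideal.

\section{A Weighted Blow-Up of a Threefold}\label{sec_construction}
Here we construct the valuation of Theorem \ref{thm_three}. We may assume that $X$ is normal, since $p$ will be a general point. Up to the end of Section \ref{sec_additivity} we use indices $\{i,j\}=\{1,2\}$.

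Choose very ample $L_1,L_2$ such that $L$ and $M$ are combinations of them with positive coefficients. After passing to multiples we have $L_1^2L_2=L_1L_2^2=:c$. The Hodge index theorem \cite[\S7]{Kle71} gives $c_i:=L_i^3<c$. Take general $S_i\in|L_i|$. Then $C_0=S_1\cap S_2$ is a smooth irreducible curve in the regular locus of $X$. Fix a general point $p\in C_0$, an integer $g$ greater than twice the genus of $C_0$, and integers $\kappa_1\ne\kappa_2$ with
\begin{equation}\label{kappa}
\kappa_i\,(c^2/c_i-c)>g^2.
\end{equation}

Let $m$ be a large integer and $n=mc-g$. The bundle $mL_i|_{C_0}$ has a section vanishing to order exactly $n$ at $p$. By Serre vanishing and Bertini's theorem, a general extension of it to $S_i$ cuts out an irreducible curve $C_i\subseteq S_i$ which is smooth at $p$. Let $s_i$ be a local equation of $S_i$, and let $x$ restrict to a parameter of $C_0$ at $p$. The equation of $C_i$ in $S_i$ is a combination of $x^n$ and $s_j$ with unit coefficients. After multiplying $s_1,s_2$ by units, the function
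$$z=s_1+s_2-x^n$$
therefore restricts to an equation of $C_i$ on $S_i$ near $p$, for both $i$. Put
$$\omega_j=\frac{n^2}{m^2c_i+\kappa_i},\qquad\text{so that }\lim_{m\to\infty}\omega_j=c^2/c_i>c.$$
For large $m$ we have $\omega_1\ne\omega_2$, say $c<\omega_2<\omega_1<n$. We let $\nu$ be the weighted valuation with parameters $(x,s_1,z)$ and weights $(\omega_2/n,\omega_1,n)$. Then $\ini(s_2)=x^n$ and $v(s_i)=\omega_i$.

On $X'$ we write $S_i'$ for the strict transform of $S_i$, and we keep the names $C_0,C_1,C_2$ for the strict transforms of the curves. Set
$$H_i=\frac{S_i-\omega_iE}{\omega_i-c}=\frac{S_i'}{\omega_i-c},\qquad Z=\dv z-nE,$$
where $Z$ is considered only over a small neighbourhood of $p$. The divisors $H_1,H_2,Z$ meet $E$ in its three coordinate curves. By \eqref{pure},
\begin{gather*}
E\cdot C_0=1,\qquad H_i\cdot C_0=-1,\\
E\cdot C_i=\frac n{\omega_j},\qquad H_j\cdot C_i=\frac g{\omega_j-c},\qquad H_i\cdot C_i=\frac{mc_i-n\omega_i/\omega_j}{\omega_i-c}.
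\end{gather*}
As $m\to\infty$, both $E\cdot C_i$ and $-H_i\cdot C_i$ are asymptotic to $mc_i/c$, while $H_j\cdot C_i$ is bounded. In particular, $H_1+H_2$ has negative degree on all three curves.

The following computations take place on the surface $S_i'$. There we have $C_0=(\omega_j-c)H_j$ and $C_i\equiv mL_i-nE$, so
$$C_0^2=c-\omega_j,\qquad C_0\cdot C_i=g,\qquad C_i^2=-\kappa_i.$$
By \eqref{kappa}, this intersection matrix converges to a negative definite one. The divisor $T_i=C_i+gH_j$ is orthogonal to $C_0$, and $T_i\cdot C_i$ has a negative limit. Define $b_i$ and $\beta_i$ by requiring that
$$H_i-H_j-b_iT_i\qquad\text{and}\qquad\Theta_i:=E+H_j+\beta_ib_iT_i$$
be orthogonal to $C_i$. Both are also orthogonal to $C_0$. As $m\to\infty$ we have $b_i\to\infty$ and $\beta_i\to1$. With $\gamma_i=(\omega_i-c)/(\omega_i-n/m)>0$ we can write
\begin{equation}\label{Hi}
H_i\equiv\frac{C_i}{m(\omega_i-c)}-\frac E{\gamma_i}.
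\end{equation}
Hence $H_i-H_j-b_iT_i+\Theta_i/\gamma_i$ is equivalent to a combination of $C_0$ and $C_i$ that is orthogonal to both. Its coefficients must vanish. The coefficient of $C_i$ is $\frac1{m(\omega_i-c)}-b_i+b_i\beta_i/\gamma_i$, and we conclude that
\begin{equation}\label{theta}
H_i-H_j-b_iT_i\equiv-\Theta_i/\gamma_i,\qquad\beta_i<\gamma_i.
\end{equation}

Call a class on $S_i'$ \emph{positive} if it is a combination of $C_0,C_i,E$ with positive coefficients, has non-negative degree on $C_0$ and $C_i$, and has positive degree on the irreducible curve $E\cap S_i'$. The positive classes form a convex set. It contains $\Theta_i$, because $n\,\Theta_i\cdot E=m\,\Theta_i\cdot L_i>0$.

\begin{Lem}\label{lem_positive}
Let $\Theta$ be a positive class on $S_i'$. Let $B\in N^1(X)_{\mathbb Q}$ and $\tau\in\mathbb Q$ be such that $B-\tau E$ has degree zero on $C_0$ and $C_i$. Then $\Theta^2>0$, and $\Theta+\epsilon(B-\tau E)$ is nef for small $|\epsilon|$.
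\end{Lem}
\begin{proof}
The first claim is immediate, and so is the non-negativity on $C_0$, $C_i$ and $E\cap S_i'$. Since $L_j\equiv C_0+\omega_jE$, for a small fixed $\delta>0$ the class is the sum of the nef class $\delta L_j+\epsilon B$ and an effective combination of these three curves.
\end{proof}

We identify a class $D\in\langle L,M\rangle$, always assumed non-zero, with the combination of $S_1$ and $S_2$ representing it. On $X'$ write $D=\alpha_1H_1+\alpha_2H_2+\mu E$, and put
$$t_0=\mu-\alpha_1-\alpha_2=D\cdot C_0,\qquad t_i=\mu-\alpha_i/\beta_i,\qquad t_i'=\mu-\alpha_i/\gamma_i.$$
These are linear functions of $D$. For $D=L$ and $D=M$ the $\alpha_i$ have positive limits as $m\to\infty$. We now fix $m$ so large that all of the above holds, that $b_i\ge1/(\omega_i-c)$ and $\beta_1+\beta_2>1$, and that
\begin{equation}\label{order}
0<t_0<t_i<t_i'<\mu\qquad\text{on }\langle L,M\rangle.
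\end{equation}

Let $W\subseteq N^1(X)_{\mathbb Q}$ be the space of classes $B$ such that
$$B':=B-\tau E,\qquad\tau:=B\cdot C_0,$$
has degree zero on $C_0,C_1,C_2$. This is a complement of $\mathbb QL+\mathbb QM$, because the matrix of degrees of $H_1,H_2,E$ on the three curves is invertible. Indeed, if $a_1H_1+a_2H_2+a_0E$ has degree zero on all of them, then $a_0=a_1+a_2$ and $a_i=\beta_ia_0$, so all coefficients vanish.

From now on $B$ ranges over a fixed bounded neighbourhood of $0$ in $W$. By Lemma \ref{lem_positive} and convexity there is a rational $K>0$ such that
\begin{equation}\label{K}
K\Theta_i/\gamma_i\pm B'\ \text{ is nef on }S_i'\text{ for all these }B.
\end{equation}

\section{The Zariski Decomposition of $D-tE$}
In this section we determine the fixed part of $D-tE$ and estimate it after a perturbation by $B'$.

Cover $X'$ by the preimage of a small neighbourhood of $p$, where we set $Z_i=Z$, and by open subsets of $X\setminus\{p\}$, where we let $Z_i$ be the divisor of any regular function $z_i$ restricting to an equation of $C_i$ on $S_i$. Define
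$$J_0=\min(H_1,H_2),\qquad J_i=\min\bigl(H_i,\ H_j+b_i(Z_i+gH_j)\bigr).$$
The local definitions of $J_i$ agree. To see this, note that the overlaps avoid $E$, and that along $S_i$ the function $z_i$ is unique up to units and multiples of $s_i$. At a valuation with $\ord z_i<\ord s_i$, the number $\ord z_i$ is independent of the choice. At all other valuations the minimum is $\ord H_i$, because $b_i\ge1/(\omega_i-c)$.

Let $\hat X\to X'$ be the smallest normal model dominating the three blow-ups. It is an isomorphism outside $C_0\cup C_1\cup C_2$. On $\hat X$ we have the effective divisors
$$F_i=J_i-J_0,\qquad R_i=H_i-J_i,\qquad A_i=F_i+R_i=H_i-J_0,$$
and $A_1$ and $A_2$ are disjoint.

\begin{Lem}\label{lem_model}
\begin{enumerate}
\item The support $\hat S_i$ of $R_i$ is irreducible and finite over $S_i'$. The restrictions of $J_0,F_i,R_i,F_j,R_j$ to it are numerically the pull-backs of $H_j,\,b_iT_i,\,-\Theta_i/\gamma_i,\,0,\,0$.
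\item Every exceptional prime divisor $G$ of $\hat X\to X'$ maps onto one of $C_0,C_1,C_2$. Put $f_G=R_i\cdot G$ if $G\subseteq A_i$, and $f_G=A_1\cdot G$ if $G\not\subseteq A_1\cup A_2$. Then $f_G$ is nef on $G$ and
$$R_1\cdot f_G=R_2\cdot f_G=0,\qquad(J_1+J_2)\cdot f_G<0.$$
If $G\not\subseteq A_1\cup A_2$, then $G$ lies over $C_0$ and $A_1\cdot f_G=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Locally $\hat X$ is finite over $X'\times(\mathbb P^1)^3$, by the maps $\phi_0,\phi_1,\phi_2$ belonging to the three minima. At a point over $C_0$ and outside $A_i$ we have $H_i\le H_j$, and hence $\phi_i=\infty$. On $A_1\cup A_2$ we have $\phi_0\in\{0,\infty\}$. So at any point over $C_0$, at most one of the three maps takes a value outside $\{0,\infty\}$, and on $\hat S_i$ none does. Away from $C_0$ at most one of the three blow-ups is non-trivial. Thus all fibres of $\hat X\to X'$ have dimension at most one, and $\hat S_i$ is finite over $S_i'$. It has no exceptional component, so it is irreducible. Near $\hat S_i$ we have $A_j=0$, $J_0=H_j$ and $F_i=b_i(Z_i+gH_j)$. Together with \eqref{theta} this proves (1).

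The bound on the fibres shows that $G$ maps onto a curve. If $G\subseteq A_i$, then $\phi_i$ is non-constant on the general fibre of $G$. So $f_G$ is a non-zero effective cycle in $\hat S_i$ lying over $C_0\cup C_i$. By (1), both $R_i$ and $R_j$ have degree zero on its components. In particular $f_G$ is nef on $G$.

If $G\not\subseteq A_1\cup A_2$, then $G$ lies over $C_0$, since $A_i=H_i$ away from $C_0$. Moreover $\phi_1=\phi_2=\infty$ on $G$. So $G$ misses $R_1$ and $R_2$, and $\phi_0$ is non-constant on its general fibre. As $(H_1-H_2)\cdot C_0=0$, the disjoint divisors $A_1$ and $A_2$ are numerically equivalent on $G$. Hence $f_G$ is nef and $A_1\cdot f_G=0$.

In both cases $f_G$ pushes forward to a positive multiple of one of the three curves. Therefore $(J_1+J_2)\cdot f_G=(H_1+H_2)\cdot f_G<0$.
\end{proof}

In what follows $D\in\langle L,M\rangle$, $t$ and $\epsilon$ are rational. For $0\le t\le\mu$ put
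$$\ell_0=(t-t_0)_+,\qquad\ell_i=\beta_i(t-t_i)_+,\qquad\ell_i'=\gamma_i(t-t_i')_+,$$
where $a_+=\max(a,0)$, and define
\begin{align*}
\Psi(D,t)&=\ell_0J_0+\ell_1F_1+\ell_2F_2,& Q(D,t)&=D-tE-\Psi(D,t),\\
\Phi(D,t)&=tE+\Psi(D,t)+\ell_1'R_1+\ell_2'R_2,& P(D,t)&=D-\Phi(D,t).
\end{align*}
At $t=\mu$ we have $\ell_0=\alpha_1+\alpha_2$ and $\ell_i=\ell_i'=\alpha_i$, so $\Phi(D,\mu)=D$. The function $\ell_i-\ell_i'$ is non-negative, and it is positive on $(t_i,\mu)$. The function $\ell=\ell_0-\ell_1-\ell_2$ is also non-negative, since on $[t_0,\mu]$ it is concave and vanishes at both ends. With the class $\zeta=D-tE-\ell_1H_1-\ell_2H_2$ on $X'$ we have
\begin{equation}\label{rewrite}
P(D,t)=\zeta-\ell J_0+\sum_i(\ell_i-\ell_i')R_i,\qquad(\zeta-\ell H_i)\cdot C_0=(t_0-t)_+.
\end{equation}

By Lemma \ref{lem_model}, the restriction of $Q(D,t)$ to $\hat S_i$ comes from the class $D-tE-\ell_0H_j-\ell_ib_iT_i$ on $S_i'$. For $t\ge t_i$ this class equals $\alpha_i(H_i-H_j-b_iT_i)+(\mu-t)\Theta_i$. Hence
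\begin{equation}\label{restrict}
Q(D,t)|_{\hat S_i}\equiv(t_i'-t)\Theta_i,\qquad P(D,t)|_{\hat S_i}\equiv(t_i'-t)_+\Theta_i\qquad(t\ge t_i).
\end{equation}
Moreover, the restriction of $P(D,t)$ is positive for $0<t<t_i'$. By \eqref{restrict} and convexity it suffices to check this for $0<t\le t_0$. There the class is $D-tE$, which by \eqref{Hi} is a combination of $C_0,C_i,E$ with positive coefficients. Its degree on $C_0$ is $t_0-t$, and its degree on $E\cap S_i'$ is positive. Finally, the degree of the restriction on $C_i$ decreases on $[0,t_i]$ and vanishes at $t_i$.

Let $\hat E$ be the normalization of the strict transform of $E$ in $\hat X$. It is obtained from $\mathbb P(w)$ by blowing up monomial ideals, so it is a toric surface.

\begin{Lem}\label{lem_nef}
Fix $D$ and $\delta>0$. The following holds for all sufficiently small $\epsilon\ge0$, uniformly in $B$ and $t$. Let $\delta\le t\le\mu-\delta$, and let $I\subseteq\{1,2\}$ be such that $t\ge t_i+\delta$ for $i\in I$ and $t\le t_i'-\delta$ for $i\notin I$. Then
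$$P(D,t)+\epsilon B'-K\epsilon\sum_{i\in I}R_i$$
is nef. In particular, $P(D,t)$ is nef for all $t\in[0,\mu]$.
\end{Lem}
\begin{proof}
We check the degree on an irreducible curve $\Lambda$.

Suppose first that $\Lambda\subseteq\hat S_i$. For $i\in I$ use \eqref{restrict} and \eqref{K}. For $i\notin I$, the restriction of $P(D,t)$ stays in the convex hull of finitely many positive classes, and Lemma \ref{lem_positive} applies.

From now on let $\Lambda\not\subseteq\hat S_1\cup\hat S_2$. For small $\epsilon$ we have $\ell_i-\ell_i'\ge K\epsilon$ for $i\in I$. By \eqref{rewrite}, the degree is then at least $(\zeta-\ell J_0+\epsilon B')\cdot\Lambda$.

Suppose that $\Lambda$ maps into $C_0\cup C_1\cup C_2$, so that $B'\cdot\Lambda=0$. If it maps into $C_0$, choose $i$ with $\Lambda\not\subseteq A_i$, write $\zeta-\ell J_0=(\zeta-\ell H_i)+\ell A_i$, and use \eqref{rewrite}. If it maps to a point outside $C_0$, then $(\zeta-\ell J_0)\cdot\Lambda=0$. If it maps onto $C_i$, then $\Lambda\subseteq A_i$ and $J_0=H_j$ near $\Lambda$. The number $(\zeta-\ell H_j)\cdot C_i$ is the degree of $P(D,t)|_{\hat S_i}$ on $C_i$, which is non-negative.

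On $\hat E$ it suffices to consider invariant curves. The only one not yet treated is the strict transform of $\{z=0\}$. It misses $J_0$. On $E$ we have $\zeta+\epsilon B'\equiv-(t''+\epsilon\tau)E$ with
$$t''=t-\sum_i\ell_i\,\omega_i/(\omega_i-c).$$
The function $t''$ is concave, equals $t$ near $0$, and vanishes at $\mu$. So it has a positive lower bound on $[\delta,\mu-\delta]$, which settles this case.

All remaining curves are not contained in the support of the divisor $D$ on $\hat X$. The coefficients of $\Phi(D,t)$ are convex in $t$, so $\Phi(D,t)\le(t/\mu)D$. For small $\epsilon$ our class is thus the sum of the nef class $\frac\delta{2\mu}D+\epsilon B$ and an effective divisor supported on $D$.

The last assertion follows by taking $\epsilon=0$ and letting $\delta\to0$.
\end{proof}

\begin{Lem}\label{lem_fixed}
Let $0\le t\le\mu$ and $\epsilon\ge0$. Every effective divisor $\Gamma\equiv D-tE+\epsilon B'$ on $\hat X$ satisfies
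$$\Gamma\ge\Psi(D,t)+\sum_i(\ell_i'-K\epsilon)_+R_i.$$
\end{Lem}
\begin{proof}
The support of $J_1+J_2$ contains every exceptional divisor of $\hat X\to X'$. Let $\theta\ge0$ be minimal such that $\Gamma'=\Gamma-\Psi(D,t)+\theta(J_1+J_2)$ is effective, and suppose that $\theta>0$. Then some component $G$ of $\Psi(D,t)$ does not occur in $\Gamma'$. Since $G$ occurs in $\Psi(D,t)$, we have $t>t_0$, and $t>t_i$ if $G$ lies over $C_i$. It follows that $Q(D,t)\cdot f_G=0$. Indeed, for $G\subseteq A_i$ this is seen from the restriction to $\hat S_i$, and otherwise from
$$Q(D,t)=(\zeta-\ell H_1)+\ell A_1+\ell_1R_1+\ell_2R_2.$$
Lemma \ref{lem_model} now gives the contradiction $0\le\Gamma'\cdot f_G=\theta(J_1+J_2)\cdot f_G<0$. So $\Gamma\ge\Psi(D,t)$.

Assume $\ell_i'>0$, and let $r$ be maximal with $\Gamma-\Psi(D,t)\ge rR_i$. By \eqref{restrict}, the class $(r-\ell_i')\Theta_i/\gamma_i+\epsilon B'$ is effective on $\hat S_i$. Intersecting with $\Theta_i$ and using \eqref{K} gives $r\ge\ell_i'-K\epsilon$.
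\end{proof}

\section{The Additivity on Three-Dimensional Cones}\label{sec_additivity}
We now prove Theorem \ref{thm_three} and Corollary \ref{cor_linear}. Write $\chi^u$ for the monomial in $(x,s_1,z)$ with exponent $u$. Its divisor makes sense for all $u\in\mathbb Q^3$.

Let $\mathcal G$ be the $\mathbb Q$-span of $E,H_1,H_2,J_0,J_1,J_2$, and let $G\in\mathcal G$. The $u$ for which $\dv\chi^u-G$ does not contain $\hat E$ form an affine plane, and for them $(\dv\chi^u-G)|_{\hat E}$ is an invariant divisor. Let $\Pi(G)\subseteq\mathbb R^3$ be the rational polygon in this plane where that divisor is effective. For a fixed point $o\in\hat E$, let $u_o(G)$ be the point of the plane for which the divisor vanishes near $o$. It is linear in $G$ and depends only on $G$ near $o$.

If $-G$ is nef on $\hat E$, then $\Pi(G)$ is the convex hull of the $u_o(G)$, and $\Pi$ is additive on such divisors. If $G\ge0$ and $N-G$ is nef for an ample $N$, then $\Pi(G)\subseteq\Delta_\nu(N)$ by Lemma \ref{lem_lift}.

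\begin{Pro}\label{pro_base}
The bodies $\Delta_\nu$ are additive on $\langle L,M\rangle$.
\end{Pro}
\begin{proof}
By Lemma \ref{lem_nef}, all polygons $\Pi(\Phi(D,t))$ lie in $\Delta_\nu(D)$. Conversely, let $\Gamma\equiv D$ be effective on $X$ and put $t=v(\Gamma)$. If $t\ge\mu$, then Lemma \ref{lem_fixed} gives $\Gamma\ge\Phi(D,\mu)=D$, so $\Gamma=D$ and $t=\mu$. In all cases we get $\Gamma\ge\Phi(D,t)$, and restricting to $\hat E$ shows $\nu(\Gamma)\in\Pi(\Phi(D,t))$. So $\Delta_\nu(D)$ is the closed convex hull of the points $u_o(\Phi(D,t))$.

Given $o$, choose $j$ such that $A_j$ vanishes near $o$. There we have $\Phi(D,t)=tE+\ell_0J_0+\ell_iF_i+\ell_i'R_i$. Hence $u_o(\Phi(D,t))$ is affine in $t$ between the consecutive values in \eqref{order}, and at each of these values it is linear in $D$. Thus $\Delta_\nu(D)$ is the convex hull of finitely many points that depend linearly on $D$. This gives the reverse of \eqref{inclusion} for rational classes, and for real classes by continuity.
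\end{proof}

The next lemma handles the part of the base locus that we do not control. Its first step is the argument with minima of divisors used for Zariski decompositions in \cite{Bau09,KM13}.

\begin{Lem}\label{lem_split}
Let $D,N$ be ample $\mathbb Q$-line bundles on $X$, let $G_1,G_2\in\mathcal G$ be effective, and let $F$ be an effective combination of the $R_i$ with $i\in I\subseteq\{1,2\}$. Assume that $D-G_1$ is nef and numerically trivial on $\hat S_i$ for $i\in I$, and that $N-G_2-F$ is nef. Let $\Gamma\equiv D+N$ be a divisor on $X$ such that $\Gamma'=\Gamma-G_1-G_2$ is effective on $\hat X$ and does not contain $\hat E$. Then
$$\nu(\Gamma)\in\Delta_\nu(D)+\Delta_\nu(N).$$
\end{Lem}
\begin{proof}
Form $G=\min(\Gamma',F)$ on a higher model. We claim that $N-G_2-G$ is nef. It is the sum of a nef class and $F-G$, so only curves in the support of $F-G$ need to be considered. Such a curve lies over some $\hat S_i$ with $i\in I$, so $D-G_1$ has degree zero on it. Hence $N-G_2-G$ has the same degree on it as $\Gamma'-G$. This degree is zero, because $\Gamma'-G$ and $F-G$ are disjoint.

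Let $f$ be the initial form of an equation of $k\Gamma$, for sufficiently divisible $k$. Then $\frac1k\dv f-G_1-G_2$ and $\Gamma'$ have the same restriction to $\hat E$. So every monomial $\chi^{ku}$ of $f$ has $u\in\Pi(G_1+G_2)$. The divisor
$$Y_u=(\dv\chi^u-G_1-G_2-F)|_{\hat E}$$
can therefore have negative coefficients only along the curves $\Lambda_i=\hat S_i\cap\hat E$ with $i\in I$. These are irreducible, invariant and disjoint. If $Y_u\ge0$, then
$$u\in\Pi(G_1)+\Pi(G_2+F)\subseteq\Delta_\nu(D)+\Delta_\nu(N).$$

Suppose instead that $Y_u$ is negative along $\Lambda_i$. Since $G_1\cdot\Lambda_i=0$, there is a vertex $q_i$ of $\Pi(G_1)$ such that $(\dv\chi^{q_i}-G_1)|_{\hat E}$ vanishes near $\Lambda_i$. The invariant divisor
$$Y_u'=(\dv\chi^{u-q_i}-G_2-F)|_{\hat E}\le Y_u$$
is nef and agrees with $Y_u$ near $\Lambda_i$. So it is negative along $\Lambda_i$ and non-negative along the two neighbouring invariant curves. The coefficients of a nef invariant divisor are the values of a convex function on the rays of the fan, and thus the rays with negative coefficient are consecutive. Consequently $Y_u'$, and hence $Y_u$, is effective away from $\Lambda_i$.

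We can thus write $f=f_0+\sum_{i\in I}f_i$, where $f_0$ collects the terms with $Y_u\ge0$, and $f_i$ those with $Y_u$ negative along $\Lambda_i$. If $f_i\neq0$, then on the normalized strict transform of $\hat E$ we have
$$\tfrac1k\dv(f_i\chi^{-kq_i})-G_2\ge G.$$
Away from $\Lambda_i$ this holds term by term, because $Y'_u\ge0$ there and $F\ge G$. Over a neighbourhood of $\Lambda_i$ it is equivalent to $\frac1k\dv f_i-G_1-G_2\ge G$. This condition is linear in $f_i$, and it holds there for $f$ and for every term of $f-f_i$. Lemma \ref{lem_lift} now gives $\nu(f_i)/k\in q_i+\Delta_\nu(N)$.

Since $q_i\in\Delta_\nu(D)$ and the leading term of $f$ is the leading term of one of its summands, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_three}]
Put $D=L+M$ and $N=D+\epsilon B$. We first show that for small $\epsilon>0$, uniformly in $B$,
\begin{equation}\label{relation}
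\Delta_\nu(D+N)=\Delta_\nu(D)+\Delta_\nu(N).
\end{equation}
Let $\mathcal T=\{0,t_0,t_1,t_2,t_1',t_2',\mu\}$, evaluated at $D$. Choose a rational $\delta>0$ such that distinct elements of $\mathcal T$ are more than $4\delta$ apart. Let $\Gamma\equiv D+N$ be effective, and write $v(\Gamma)=2t+\epsilon\tau$. We have to place $\nu(\Gamma)$ in the right-hand side of \eqref{relation}.

Suppose that $t\le\delta$. The class $N-(2\delta+\epsilon\tau)E=P(D,2\delta)+\epsilon B'$ is nef by Lemma \ref{lem_nef}. So $\nu(\Gamma)\in\Delta_\nu(N)$ by \eqref{seshadri}, and $0\in\Delta_\nu(D)$.

Suppose that $t\ge\mu-\delta$. Apply Lemma \ref{lem_fixed} for the class $2D$ to the effective divisor $\Gamma-(2\mu-2\delta+\epsilon\tau)E$. It shows that $\Gamma\ge(2\alpha_i-2\gamma_i\delta-K\epsilon)R_i$. Since $\alpha_i=\gamma_i(\mu-t_i')>4\gamma_i\delta$, we get $\Gamma\ge\alpha_iR_i$ for small $\epsilon$. This means $\Gamma\ge D$ on $X$, and $\nu(\Gamma)=\nu(D)+\nu(\Gamma-D)$ is the required decomposition.

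Now let $\delta<t<\mu-\delta$. Let $r$ be the element of $\mathcal T$ within distance $\delta$ of $t$ if there is one, and $r=t$ otherwise. Put $r'=2t-r$. Every element of $\mathcal T\setminus\{r\}$ lies on the same side of $r$ and $r'$, at distance at least $\delta$ from both. Hence each of $\ell_0,\ell_i,\ell_i'$ takes at $(2D,2t)$ the sum of its values at $(D,r)$ and $(D,r')$. Moreover, for small $\epsilon$, if $\ell_i'(D,r)>0$ then $\ell_i'(D,r')\ge K\epsilon$. So Lemma \ref{lem_fixed} gives $\Gamma\ge G_1+G_2$, with equality along $\hat E$, for the effective divisors
$$G_1=\Phi(D,r),\qquad G_2=(r'+\epsilon\tau)E+\Psi(D,r')+\sum_i\bigl(\ell_i'(D,r')-K\epsilon\bigr)_+R_i.$$
Let $I=\{i: r\ge t_i'\}$. By Lemma \ref{lem_nef} and \eqref{restrict}, $D-G_1$ is nef and numerically trivial on $\hat S_i$ for $i\in I$. We have $r'\ge t_i+\delta$ for $i\in I$, and $r'\le t_i'-\delta$ for $i\notin I$. Therefore
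$$F=\Phi(D,r')+\epsilon\tau E+K\epsilon\sum_{i\in I}R_i-G_2$$
is an effective combination of the $R_i$ with $i\in I$, and $N-G_2-F$ is nef by Lemma \ref{lem_nef}. Lemma \ref{lem_split} completes the proof of \eqref{relation}. By continuity, \eqref{relation} holds for $N=D+B$ with any sufficiently small $B\in W_{\mathbb R}$.

For a linear form on $\mathbb R^3$, let $h(A)$ be its maximum on $\Delta_\nu(A)$. By \eqref{inclusion}, the function
$$(a,b,c)\mapsto h(aL+bM+cN)-ah(L)-bh(M)-ch(N)$$
is concave and non-negative on $\mathbb R_{\ge0}^3$. It vanishes at the interior point $(1,1,1)$ by \eqref{relation} and Proposition \ref{pro_base}, so it vanishes identically. Hence $\Delta_\nu$ is additive on $\langle L,M,D+B\rangle$ for all small $B\in W_{\mathbb R}$. Finally, a class near $D$ has the form $D'+B$, with $D'\in\langle L,M\rangle$ near $D$ and $B\in W_{\mathbb R}$ small. It equals $(D'-\frac12D)+\frac12(D+2B)$, and so it lies in one of these cones.
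\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_linear}]
Choose independent ample classes $L,M\in U$, and complete them to a basis by some $N\in U\cap\Omega$. Let $\Delta$ be the linear map that agrees with $\Delta_\nu$ on this basis. By Theorem \ref{thm_three} it agrees with $\Delta_\nu$ on the cone spanned by the basis. By \eqref{volume} the two symmetric trilinear forms in the statement have the same cubic form on this cone, so they are equal. If $\Delta(B)=0$, then $B\cdot L^2=B^2\cdot L=0$, and $B=0$ by the Hodge index theorem.
\end{proof}

\section{Two Simplices}
This section contains the proof of Theorem \ref{thm_simplices}. It uses only Section \ref{sec_prelim}. The statement is invariant under rescaling $L$ and $M$, so we assume that both are very ample. The Hodge index theorem gives $\lambda_1>\dots>\lambda_d$.

\begin{Pro}\label{pro_construct}
Let $L,M$ be very ample line bundles on an irreducible projective variety $X$ of dimension $d\ge1$ with $\lambda_1>\dots>\lambda_d$, and let $q\ge1$ be an integer. There are a weighted valuation, positive integers $m_0=1,m_1,\dots,m_{d-1}$ with $qm_{i-1}\mid m_i$, and sections $s_i\in H^0(X,m_iL)$ for $1\le i<d$, such that:
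\begin{enumerate}
\item the common zero set of the $s_i$ is an irreducible curve $C_0$ through $p$, and their differentials at $p$ are independent;
\item $\ini(s_i)$ is a scalar multiple of a power of $x_i$, and $v(s_i)=m_i\lambda_i$;
\item $w_1\cdots w_d=1/M^d$;
\item $M\cdot C\ge e(C)$ for every curve $C\subseteq X$.
\end{enumerate}
\end{Pro}

We first record a consequence of the first three conditions.

\begin{Lem}\label{lem_curve}
If (1)--(3) hold, then $M\cdot C_0=e(C_0)$, and $L-\lambda_dE$ is nef.
\end{Lem}
\begin{proof}
Applying \eqref{pure} to $s_1,\dots,s_{d-1},x_d$ gives
$$e(C_0)=\frac{\ord_p(x_d|_{C_0})}{w_d}=\frac1{w_d}\prod_{i<d}\frac{m_i\lambda_i}{w_i}=m_1\cdots m_{d-1}\,L^{d-1}\cdot M=M\cdot C_0.$$
Hence $L\cdot C_0=\lambda_d\,e(C_0)$. On any other curve $C$ some $s_i$ is non-zero, and then $L\cdot C\ge\lambda_i\,e(C)\ge\lambda_d\,e(C)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro_construct}]
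For $d=1$ take any regular point and $w_1=1/\deg M$. Let $d>1$. Choose a large integer $a$ and a general member $S$ of the very ample system $|aM-L|$. The ratios of intersection numbers on $S$ are
\begin{equation}\label{ratios}
\lambda_i'=\lambda_i\,\frac{a-\lambda_{i+1}}{a-\lambda_i}>\lambda_i,\qquad1\le i<d,
\end{equation}
and they decrease strictly because $a$ is large. Put $\eta=a-\lambda_1=(M^{d-1}\cdot S)/M^d$. Set $\theta_i=\lambda_i'$ for $i\le d-2$, and choose a rational $\theta_{d-1}\in(\lambda_{d-1},\lambda_{d-1}')$.

Apply the induction hypothesis to $S$ and a sufficiently divisible multiple $q'$ of $q$. We obtain a weighted valuation at a regular point $p\in S$ and sections $s_1',\dots,s_{d-2}'$ of $m_1L,\dots,m_{d-2}L$. We mark the data on $S$ by primes. The point $p$ is regular on $X$, as $S$ is a Cartier divisor. By Lemma \ref{lem_curve}, $L-\theta_{d-1}E'$ is ample on the weighted blow-up of $S$. So by Serre vanishing there are a multiple $m_{d-1}$ of $q'm_{d-2}$ and a section $s_{d-1}'$ of $m_{d-1}L$ on $S$ whose initial form is a power of $x_{d-1}'$ of weight $m_{d-1}\theta_{d-1}$. It is non-zero on $C_0'$ by \eqref{pure}. Thus $s_1',\dots,s_{d-1}'$ have finitely many common zeros, and $v'(s_i')=m_i\theta_i$ for all $i$.

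Since $q'$ is sufficiently divisible, $m_iL-S$ is very ample with vanishing $H^1$, we have $m_i\theta_i>\eta$, and
$$k_1=\frac{m_1\lambda_1}\eta,\qquad k_i=\frac{m_i\lambda_i}{m_{i-1}\theta_{i-1}}\quad(2\le i<d)$$
are integers greater than $1$.

Let $y_i\in H^0(X,m_iL)$ be general extensions of the $s_i'$. By Bertini's theorem their common zero set is an irreducible curve on $X\setminus S$. It has no component in $S$, where it is finite. The differentials of $y_1,\dots,y_{d-2}$ at $p$ are independent on $S$, and the normal derivative of $y_{d-1}$ is general. So all $d-1$ differentials are independent.

Trivialize $L$ near $p$ by a global section, and let $h$ be a local equation of $S$. Choose $x_1$ completing $y_1,\dots,y_{d-1}$ to a regular system of parameters, and define
\begin{align*}
s_1&=y_1,& x_2&=s_1-h^{k_1},\\
s_i&=y_i+y_{i-1}^{k_i},& x_{i+1}&=s_i-x_i^{k_i}\qquad(2\le i<d).
\end{align*}
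As $k_im_{i-1}\le m_i$, each $s_i$ is a global section of $m_iL$. The $s_i$ generate the same ideal as the $y_i$, so (1) holds. By induction on $i$ we have $x_{i+1}\equiv y_i$ modulo $h^2$. Hence $x_1,\dots,x_d$ is a regular system of parameters, and $x_{i+1}|_S=s_i'$.

By \eqref{pure} and (3) on $S$, the ideal $(h,x_2,\dots,x_d)$ has colength
$$n=\prod_{i<d}\frac{m_i\theta_i}{w_i'}=\eta\,M^d\prod_{i<d}m_i\theta_i.$$
We choose the weights $w_1=\eta/n$ and $w_{i+1}=m_i\theta_i$, which gives (3). Modulo $x_2,\dots,x_d$, the function $h$ is a unit times $x_1^n$. Since $w_{i+1}>\eta$, its initial form is a scalar multiple of $x_1^n$, and $v(h)=\eta$. Now (2) follows from $s_1=h^{k_1}+x_2$ and $s_i=x_i^{k_i}+x_{i+1}$, because the first summand has weight $m_i\lambda_i<w_{i+1}$.

It remains to prove (4). For $C=C_0$ use Lemma \ref{lem_curve}. If $C\subseteq S$, then \eqref{pure}, applied to $h,x_2,\dots,x_d$ and to $s_1',\dots,s_{d-1}'$, gives $e(C)=e'(C)\le M\cdot C$.

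For any other curve $C$, let $j\le d-1$ be minimal with $s_j|_C\ne0$. Then $L\cdot C\ge\lambda_j\,e(C)$. We claim that $\ord_\beta h\ge(a-\lambda_j)e_\beta$ for each branch $\beta$ of $C$ at $p$. For $j=1$ this holds because $v(h)=\eta$. For $j>1$ we have on $C$ the relations $x_2=-h^{k_1}$ and $x_{i+1}=-x_i^{k_i}$ for $2\le i<j$. By \eqref{ratios} the resulting product telescopes:
$$\ord_\beta h=\frac{\ord_\beta x_j}{k_1\cdots k_{j-1}}=\frac{\ord_\beta x_j}{w_j}\;\eta\prod_{i<j}\frac{\lambda_i'}{\lambda_i}=\frac{\ord_\beta x_j}{w_j}\,(a-\lambda_j).$$
This proves the claim. So $S\cdot C\ge(a-\lambda_j)e(C)$, and $aM\cdot C=S\cdot C+L\cdot C\ge a\,e(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_simplices}]
Take $\nu$ from Proposition \ref{pro_construct}, and let $\Sigma_L$ and $\Sigma_M$ be the two simplices in the theorem. By (4) and \eqref{seshadri} we have $\Sigma_M\subseteq\Delta_\nu(M)$. By Lemma \ref{lem_curve} and \eqref{seshadri}, the body $\Delta_\nu(L)$ contains $0$ and $(\lambda_d/w_d)e_d$. It also contains $\nu(s_i)/m_i=(\lambda_i/w_i)e_i$ for $i<d$. Hence \eqref{inclusion} gives
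$$a\Sigma_L+b\Sigma_M\subseteq\Delta_\nu(aL+bM).$$
Consider the mixed volume of $k$ copies of $\Sigma_L$ and $d-k$ copies of $\Sigma_M$. Replacing the $i$-th entry by its edge on the $i$-th axis shows that this mixed volume is at least
$$\frac1{d!}\,\frac{\lambda_1\cdots\lambda_k}{w_1\cdots w_d}=\frac1{d!}\,L^k\cdot M^{d-k}.$$
So $a\Sigma_L+b\Sigma_M$ has volume at least $(aL+bM)^d/d!$. By \eqref{volume} the inclusion is an equality.
\end{proof}

\section{The Limits of Flags on $X$}
We close with the proof of Proposition \ref{pro_limits}. For a flag $Y_\bullet$ on a smooth variety and an ample class $N$, the maximum of the first coordinate on $\Delta_{Y_\bullet}(N)$ is
$$\mu(N)=\sup\{t: N-tY_1\text{ is big}\};$$
see \cite[\S4]{LM09}. Additivity forces $\mu$ to be linear, which is the obstruction used in \cite{Wil22}.

For (1), let $X$ be the third power of an elliptic curve without complex multiplication. Then $N^1(X)_{\mathbb R}$ is the space of real symmetric $3\times3$ matrices, and the big classes are the positive definite ones. Let $U$ be spanned by the identity, $\mathrm{diag}(0,1,2)$, and the matrix with all entries $1$. Suppose that $\mu$ is linear on an open convex cone in $U_{\mathbb R}$. As $N$ runs through this cone, the matrices $N-\mu(N)Y_1$ form a convex set of singular positive semidefinite matrices. They therefore have a common kernel vector $u\ne0$. Then $Nu\in\mathbb R\,Y_1u$ for all $N\in U$, so $u$ is a common eigenvector of the three generators. No such vector exists.

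For (2), at least one of the two bundles, say $N$, is not proportional to $Y_1$. The non-zero class $N-\mu(N)Y_1$ lies on the boundary of the big cone, so its square is zero. A simple abelian surface has no non-zero rational class of square zero. Hence $\mu(N)$ is irrational, and $\Delta_{Y_\bullet}(N)$ is not a rational polygon.

\end{document}
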